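\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\td}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\VFT}{\mathcal{V}\mathrm{FT}}
\newcommand{\VK}{\mathcal{V}K}
\newcommand{\MCS}{\mathrm{MCS}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Fitt}{Fitt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
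\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exterior algebras and colored link splitting]{Exterior algebras and the link splitting deformation of colored Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Hogancamp--Rose--Wedrich on deformed, colored, triply-graded link homology: its invariance, the curved colored skein relation, and the description of the colored Hopf link by Haiman determinants. The starting point is that the Rickard complex of a crossing is the exterior algebra of a single module, with differential given by wedging with $1$. The skein relation then comes from a filtration of an exterior algebra, and the Hopf link ideal is a Fitting ideal. We use neither the undeformed skein relation nor Haiman's theorems.
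\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deforming the differential of a link homology theory by the monodromy of its basepoint operators gives a theory in which distinct components can be made to pass through each other. Batson--Seed \cite{BS} did this for Khovanov homology, and Gorsky--Hogancamp \cite{GH} for triply-graded homology. Hogancamp, Rose and Wedrich \cite{HRW2} treated links colored by one-column Young diagrams. In this paper we derive their three main theorems, in their original generality, from one elementary description of the Rickard complex.

\subsection{The deformed invariant}
Let $\mathbf{L}$ be the closure of a colored braid $\beta$, with a basepoint on each component $c$, and let $b(c)$ be the color of $c$. The power sums $p_{c,k}$ act at the basepoints on the colored Khovanov--Rozansky complex $C_{\mathrm{KR}}(\beta)$, which is a shift of the termwise Hochschild homology of the Rickard complex of $\beta$. Let $\Xi_{c,k}$ be the monodromy of $\frac1k p_{c,k}$ along $c$ (see \S\ref{s:inv}). With parameters $v_{c,k}$ of weight $\q^{-2k}\td^2$ for $1\le k\le b(c)$, set
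\[
\mathcal{Y}C_{\mathrm{KR}}(\beta):=\Big(C_{\mathrm{KR}}(\beta)\otimes\QQ[v_{c,k}],\ \delta+\sum v_{c,k}\Xi_{c,k}\Big),
\qquad R_{\mathbf L}:=\QQ[p_{c,k},v_{c,k}].
\]

\begin{thm}[{\cite[Theorem 1.11]{HRW2}}]\label{thm:inv}
Up to quasi-isomorphism of $R_{\mathbf L}$-modules, $\mathcal{Y}C_{\mathrm{KR}}(\beta)$ depends only on the framed, oriented, colored link $\mathbf L$.
\end{thm}

\subsection{The skein relation and the Hopf link}
Let $\VFT_{a,b}$ be the curved Rickard complex of the $(a,b)$-colored full twist. Splitting an edge of label $s$ off the $b$-labeled strand and running it past a full twist gives the \emph{threaded digon} $I^{(s)}(\VFT_{a,b-s})$. Let $\VK(\MCS_{a,b})$ be the curved Koszul complex of the merge-crossing-split web. These objects are defined in \S\ref{s:back}.

\begin{thm}[{Curved colored skein relation, \cite[Theorem 1.16]{HRW2}}]\label{thm:skein}
For all $a,b\ge0$ there is a homotopy equivalence of curved complexes
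\[
\tw_D\Big(\bigoplus_{s=0}^b\q^{s(b-1)}\td^s\,I^{(s)}(\VFT_{a,b-s})\Big)\ \simeq\ \q^{b(a-b-1)}\td^b\,\VK(\MCS_{a,b}),
\]
where the twist $D$ strictly increases $s$.
\end{thm}

For the Hopf link, take alphabets $P=\{x_1,\dots,x_a\}$ and $Q=\{x_{a+1},\dots,x_{a+b}\}$, and set
\[
v_L(z)=\sum_{i=1}^a v_{L,i}z^{i-1},\qquad v_R(z)=\sum_{i=1}^b v_{R,i}z^{i-1},\qquad E=\Sym(P|Q)[v_{L,i},v_{R,j}].
\]
Put $y_i=v_L(x_i)$ for $i\le a$ and $y_i=v_R(x_i)$ for $i>a$. Let $I_{a,b}\subset E$ be the ideal generated by the quotients $f(x,y)/\Delta(P)\Delta(Q)$, where $f$ is antisymmetric for the diagonal action of $\mathfrak S_{a+b}$ and $\Delta$ is the Vandermonde determinant. Up to shift, the lowest Hochschild degree of the deformed Hopf link homology is the homology of $\Hom(\one_{a,b},\VFT_{a,b})$.

\begin{thm}[{Two-strand case of \cite[Conjecture 1.19]{HRW2}, proved in \cite[\S9]{HRW2}}]\label{thm:hopf}
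Let $a\ge b\ge 0$. Up to homotopy and scalar there is a unique nonzero closed map $\Sigma\colon\VFT_{a,b}\to\one_{a,b}$ of degree zero, the \emph{splitting map}. It induces an injection
\[
H\big(\Hom(\one_{a,b},\VFT_{a,b})\big)\to E
\]
with image $I_{a,b}$.
\end{thm}

\subsection{Exterior algebras}
Regard alphabets as monic polynomials in $z$. If $Q$ and $Q'$ label the two upper ends of a crossing, then the $k$-th term of its Rickard complex parametrizes common factors of $Q$ and $Q'$ of degree $k$. This term is the $k$-th exterior power of the module of polynomials modulo $(Q,Q')$, and the differential is $1\wedge-$. Every linear functional on this module therefore supplies a homotopy.

The right-hand side of the skein relation is the exterior algebra on two such modules, and the left-hand side is obtained by filtering it. The top quotient of the filtration is the full twist. On this quotient the splitting map is a determinant, and its image in homology is the Fitting ideal of
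\[
E[z]/(P,\ Q,\ v_R-v_L).
\]
The Haiman determinants are the minors of a second presentation of the same module.

\subsection{Relation to previous work}
In \cite{HRW2}, Theorem~\ref{thm:skein} is obtained by deforming the main theorem of \cite{HRW1}, with the help of identities for hook Schur functions. The proof of Theorem~\ref{thm:hopf} there requires a graphical computation of $\Sigma$, an extension of $\Sigma$ to the whole skein relation, and an induction over a family of ideals whose base case uses a theorem of Haiman \cite{Hai}. None of these steps is needed here. For Theorem~\ref{thm:inv} the gain is smaller. We keep the outline of \cite[\S5]{HRW2}, but need neither graphical calculus for the homotopies nor any change of deformation parameters.

Several ideas below are borrowed. The filtration in \S\ref{s:skein}, and the comparison of its rows with terms of the full twist, are from \cite{HRW1}. There the top quotient is shown to model the full twist, as conjectured by Beliakova--Habiro \cite{BH}. Wang \cite{Wan} has since constructed minimal complexes for all two-strand braids. The splitting map and the ``corner'' cycles of \S\ref{s:hopf} appear in other coordinates in \cite[\S7, \S9]{HRW2}. Proposition~\ref{prop:contract}(b) is known \cite{Cau,HRW1}, as is Lemma~\ref{lem:scalar}, and we reprove both. Lemma~\ref{lem:lift} is obstruction theory as in \cite[\S2.10]{GH}. For ideals generated by one monic polynomial, Lemma~\ref{lem:wedge} is due to Laksov--Thorup \cite{LT}; see also \cite{Gat}. To our knowledge, its application to Rickard complexes and the Fitting ideal argument are new.

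\subsection{Coefficient conventions}
We work over $\QQ$. The symbols $\q$ and $\td$ denote the internal and cohomological grading shifts, and also record weights. Our normalizations are those of \cite{HRW2}.

\section{Categorical background}\label{s:back}

In this section we fix notation and state the facts about webs that we take as known.

\subsection{Alphabets as polynomials}
We identify an alphabet $X$ with the monic polynomial $\prod_{x\in X}(z-x)$, where $z$ has weight $\q^2$. Thus $\Sym(X)$ is the polynomial ring on the coefficients of $X$, the size $|X|$ is the degree, and unions are products. For a ring $T$, the notation $T[Q=BM]$ means that we adjoin the coefficients of monic polynomials $B$ and $M$, of specified degrees, subject to $Q=BM$.

We write $\Res(X,f)=\prod_{x\in X}f(x)$, and $[z^{-1}]g$ for the coefficient of $z^{-1}$ in the expansion of $g$ at infinity. If $|X|=|X'|$, then $X'/X=\sum_{r\ge0} h_r(X-X')z^{-r}$.

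\subsection{Webs and Rickard complexes}
Webs are read from right to left. The bimodule of a web is the ring generated by the coefficients of the alphabets on its edges, modulo a product relation at each vertex. It is shifted by $\q^{-ij}$ for each merge of edges labeled $i$ and $j$. The rung $\E^{(k)}$ moves $k$ units from the second strand to the first, and $\F^{(k)}$ moves them back.

Consider webs with right boundary $(P',Q')$ of sizes $(a,b)$ and left boundary $(P,Q)$ of sizes $(a+b-d,d)$. Their bimodules are modules over $S$, where
\[
S:=\Sym(P|Q|P'|Q')/(PQ=P'Q'),\qquad S_k:=S[Q=BM,\ Q'=BM'],\quad |B|=k.
\]
Bimodule maps are $S$-linear maps, and the ladder webs are
\begin{equation}\label{eq:ladder}
\F^{(d-k)}\E^{(b-k)}\one_{a,b}=\q^{-a(b-k)-k(d-k)}S_k .
\end{equation}
The map $\chi_0^+\colon S_k\to S_{k+1}$ adjoins a common root $x$ of $M$ and $M'$, and then applies the divided difference $\Sym(B|x)\to\Sym(B\cup x)$. It is the differential of the \emph{shifted Rickard complex}
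\[
U_d:=\bigoplus_{k\ge0}\q^{-k(a-d+1)}\td^k\,\F^{(d-k)}\E^{(b-k)}\one_{a,b}.
\]
The positive crossing is $C_{a,b}:=U_a$. We denote its terms by $\q^{-k}\td^kC^k_{a,b}$, where $0\le k\le\min(a,b)$. The full twist is $\FT_{a,b}:=C_{b,a}\star C_{a,b}$.

For $d\le a$, let $\MCS^d$ be the complex of the following braided web. Split $P'$ into edges labeled $a-d$ and $d$, apply $C_{d,b}$ to the latter edge and $Q'$, and merge the edges labeled $a-d$ and $b$. Put $\MCS^d=0$ for $d>a$, and $\MCS_{a,b}:=\MCS^b$.

We use three standard facts.
\begin{enumerate}
\item[(F1)] Rickard complexes satisfy the braid relations up to homotopy. In particular $C_{a,b}$ is invertible, and its inverse is its dual, the negative crossing \cite{CK,WW}.
\item[(F2)] Up to homotopy, vertices slide through crossings, and a positive $(i,j)$-crossing followed by a merge is $\q^{ij}$ times the merge (see \cite[Proposition 2.27]{HRW1}). Applying each rule once gives, for $d\le a$,
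\[
\E^{(a-d)}\star C_{a,b}\simeq\q^{b(a-d)}\MCS^d .
\]
\item[(F3)] For $d\le a$ there is the square switch isomorphism \cite{KLMS}
\[
\E^{(b)}\F^{(d)}\one_{a,b}\cong\bigoplus_{k\ge0}\genfrac[]{0pt}{}{a-d}{k}\,\F^{(d-k)}\E^{(b-k)}\one_{a,b}.
\]
\end{enumerate}

\begin{conv}[Fixed points]
Web bimodules are free over $\Sym(PQ)$. Identities between maps can therefore be checked after extending scalars to the field $\KK$ of rational functions in the $a+b$ roots of $PQ$. Over $\KK$, the ring of a web consists of the functions on the compatible labelings of its edges by sets of roots. A bimodule decomposes into vector spaces indexed by the pairs of sets $(Q,Q')$, which we call \emph{fixed points}, and $\star$ becomes matrix multiplication.
\end{conv}

\subsection{Curved lifts}
Let $\V$ be a finite set of parameters of cohomological degree $2$. A \emph{curved lift} of a bounded complex $(X,\delta)$ is $X[\V]$ with a differential $\delta+\Delta$, where $\Delta$ vanishes at $\V=0$ and $(\delta+\Delta)^2$ is a prescribed central element, the curvature.

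\begin{lem}\label{lem:lift}
Let $\mathsf X,\mathsf X'$ be curved lifts of $X,X'$ with the same curvature, and suppose that $H^i\Hom(X,X')=0$ for $i<0$. Then setting $\V=0$ gives an isomorphism
\[
H^0\Hom(\mathsf X,\mathsf X')\cong H^0\Hom(X,X').
\]
In particular, if $X\simeq X'$ are invertible, then $\mathsf X\simeq\mathsf X'$.
\end{lem}
\begin{proof}
Filter the kernel of $\Hom(\mathsf X,\mathsf X')\to\Hom(X,X')$ by $\V$-degree $r\ge1$. The filtration is finite in each cohomological degree, and its $r$-th subquotient has no homology below degree $2r$. So $H^0$ and $H^1$ of the kernel vanish, which proves the first claim.

If $X\simeq X'$ are invertible, all four $\Hom$-complexes among them are equivalent to $\End(\one)$, which lies in degree $0$. The isomorphisms respect composition, so they lift mutually inverse maps to mutually inverse maps.
\end{proof}

We also use the perturbation lemma \cite{Mar} in the following form. The pieces of a finite one-sided twisted complex may be replaced by homotopy equivalent pieces, and the new twist is again one-sided.

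\subsection{Curvature on two strands}
Take $d=b$ and define
\[
A:=\q^2\td^{-1}S[z]/(Q),\qquad \sigma\colon A\to S,\quad \sigma(f)=[z^{-1}]\,fQ'/Q .
\]
Fix a polynomial $w\in S[\V][z]$ of weight $\q^{-2}\td^2$. We work with the curvature $\sigma(w)$. The universal choice $w=\sum_{i=1}^b v_iz^{i-1}$ gives $\sum_i h_i(Q-Q')v_i$, which deforms the second strand. Deforming both strands gives the curvature
\begin{equation}\label{eq:curv}
\sum_i h_i(P-P')v_{L,i}+\sum_i h_i(Q-Q')v_{R,i}=[z^{-1}]\,(v_LP'/P+v_RQ'/Q).
\end{equation}
This is also of the form $\sigma(w)$. Indeed, write $v_LP'/P=u+r$, with $u$ a polynomial and $r=O(z^{-1})$. Multiplying by $P/P'=Q'/Q=1+O(z^{-1})$ shows that $0=\sigma(u)+[z^{-1}]r$. So we may take $w=v_R-u$, which becomes $v_R-v_L$ when $P=P'$.

\begin{defi}
The \emph{curved Koszul complex} of $X$ is $\VK(X):=X\otimes_S\Lambda_S(A)[\V]$, with differential $\delta_X+w\wedge{}+\iota_\sigma$. Here $\iota$ denotes contraction. In the basis $\xi_i=z^{i-1}$ of $A$, this is the complex of \cite[\S6.1]{HRW2}.

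We write $\VFT_{a,b}$ for a curved lift of $\FT_{a,b}$ with curvature $\sigma(w)$. It is unique by Lemma~\ref{lem:lift}.

The functor $I^{(s)}$ splits $Q'=L'N$ with $|N|=s$, applies a complex with boundaries $(P',L')$ and $(P,L)$, and merges $Q=LN$. The merge contributes $\q^{-s(b-s)}$. On curved complexes, we substitute $w\bmod L$ for the universal polynomial. Since $L'/L=Q'/Q$, the result has curvature $\sigma(w)$.
\end{defi}

\section{Rickard complexes as exterior algebras}\label{s:ext}

We now identify $U_d$ with an exterior algebra and draw the first consequences.

\begin{lem}\label{lem:wedge}
Let $T$ be a commutative $\QQ$-algebra and $\mathfrak a\subset T[z]$ an ideal. Adjoin to $T$ the coefficients of a monic polynomial $B$ of degree $k$, subject to the condition that $B$ divides every element of $\mathfrak a$. Then $\Lambda^k_T(T[z]/\mathfrak a)$ is free of rank one over the resulting ring, with generator $1\wedge z\wedge\dots\wedge z^{k-1}$.
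\end{lem}
\begin{proof}
Let $z_1,\dots,z_k$ be the roots of $B$. Antisymmetrizing and dividing by the Vandermonde determinant defines the Frobenius trace $\partial\colon T[z_1,\dots,z_k]\to T\otimes\Sym(B)$. It identifies $\Lambda^k_T(T[z])$ with $T\otimes\Sym(B)$, which proves the case $\mathfrak a=0$.

In general we divide by the elements $\partial(g(z_k)f)$, for $g\in\mathfrak a$ and arbitrary $f$. Write $g(z_k)=\sum_{i<k}r_iz_k^i$, where the $r_i$ are the coefficients of $g\bmod B$. The powers $1,\dots,z_k^{k-1}$ are part of a basis over $\Sym(B)$, and $\partial$ is nondegenerate. So as $f$ varies, these elements fill out the ideal $(r_0,\dots,r_{k-1})$.
\end{proof}

Set
\[
\cA:=S[z]/(Q,Q').
\]
By Lemma~\ref{lem:wedge}, $\Lambda^k\cA\cong\q^{k(k-1)}S_k$. At a fixed point, $\cA$ has a basis of idempotents $e_x$ for $x\in Q\cap Q'$, and $f=\sum f(x)e_x$. For $B=\{z_1,\dots,z_k\}$, put
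\[
e_B:=\prod_{i<j}(z_j-z_i)\ e_{z_1}\wedge\dots\wedge e_{z_k},
\]
which does not depend on the order. Then $g\in S_k$ corresponds to $\sum_Bg(B)e_B$, and for disjoint sets $B,B'$ we have
\begin{equation}\label{eq:mult}
e_{B\cup B'}=\Res(B',B)\ e_B\wedge e_{B'} .
\end{equation}

\begin{prop}\label{prop:model}
$U_d\cong\q^{-ab}\Lambda_S(\td\cA)$, with differential $1\wedge-$.
\end{prop}
\begin{proof}
By \eqref{eq:ladder}, the $k$-th term of $U_d$ is $\q^{-ab+k(k-1)}\td^kS_k$. By \eqref{eq:mult}, wedging with $1=\sum e_x$ sends $g$ to the function
\[
B\mapsto\sum_{x\in B}\frac{g(B\smallsetminus x)}{\prod_{y\in B\smallsetminus x}(y-x)}.
\]
This is the divided difference, up to a sign that depends only on $k$.
\end{proof}

For any linear functional $\lambda$ on $\cA$, or on a base change of $\cA$, we have
\begin{equation}\label{eq:cartan}
[1\wedge-,\iota_\lambda]=\lambda(1).
\end{equation}
One such functional is $\tau(f):=[z^{-1}]fP'/Q=[z^{-1}]fP/Q'$. The two formulas show that it kills $(Q,Q')$.

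\begin{prop}\label{prop:contract}
\leavevmode
\begin{enumerate}
\item[(a)] For $k\ge1$, the complex $U_d\otimes_SS_k$ is contractible over $S_k$.
\item[(b)] $U_d\simeq\MCS^d$ for all $d$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), apply \eqref{eq:cartan} with $\lambda(f)$ the constant term of $f\bmod B$.

For (b) with $d>a$, the functional $\lambda(f)=\tau(z^{d-a-1}f)$ has $\lambda(1)=1$, so $U_d\simeq0$. For $d\le a$, the degree zero term of $\MCS^d$ is the web $\E^{(b)}\F^{(d)}\one_{a,b}$. Write it as $\q^{-ab}S'$, where $S'$ is its ring. The crossing in $\MCS^d$ has the same upper alphabets $Q,Q'$ as the whole web. Proposition~\ref{prop:model} and base change therefore give
\[
\MCS^d=U_d\otimes_SS'.
\]
By (F3), the $S$-module $S'$ is the direct sum of $S$ and of shifts of the $S_k$ with $k\ge1$. Now use (a).
\end{proof}

\begin{lem}\label{lem:scalar}
Every degree zero endomorphism $\phi$ of $C^k_{a,b}$ is a scalar.
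\end{lem}
\begin{proof}
For $k\le m\le\min(a,b)$, let $T_m=\Sym(G|N|Q_1|Q_1')$ with $|G|=|N|=m$. Make it an $S$-algebra by
\[
Q=GQ_1,\quad Q'=GQ_1',\quad P=NQ_1',\quad P'=NQ_1.
\]
Every fixed point with $|Q\cap Q'|=m$ factors through $T_m$. The kernel of $\cA\otimes_ST_m\to T_m[z]/(G)$ is torsion, so the torsion-free quotient of $S_k\otimes_ST_m$ is $T_m[G=BB_1]$. Let $\phi_m$ be the endomorphism that $\phi$ induces on it.

For degree reasons $\phi_k$ is a scalar. We subtract this scalar and show by induction that all $\phi_m$ vanish. Where $B_1$ and $N$ have a common root, the map $S_k\to T_m[G=BB_1]$ factors through the corresponding map for $m-1$. So $\phi_{m-1}=0$ forces the values of $\phi_m$ to be divisible by $\Res(B_1,N)$, which has degree $2m(m-k)$. But $T_m[G=BB_1]$ is generated over $T_m$ in degrees at most $2k(m-k)$. Hence $\phi_m=0$, and $\phi$ vanishes at all fixed points.
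\end{proof}

\section{Invariance of the deformed homology}\label{s:inv}

In this section we construct the monodromies and prove Theorem~\ref{thm:inv}.

At a positive crossing we have $\tau(z^{r-1})=h_r(Q-P')$. By Newton's identities, $\frac1k(p_k(Q)-p_k(P'))$ lies in the ideal generated by these elements with $r\ge1$. It therefore equals $\tau(w_k)$ for some homogeneous $w_k\in S[z]$. Let $\eta_k$ be contraction with $f\mapsto\tau(w_kf)$. Then
\begin{equation}\label{eq:eta}
[\delta,\eta_k]=\tfrac1k\big(p_k(Q)-p_k(P')\big)=-\tfrac1k\big(p_k(P)-p_k(Q')\big),\qquad [\eta_k,\eta_l]=0 .
\end{equation}
Dualizing gives operators with the same properties at a negative crossing.

Suppose that the strand from $P'$ to $Q$ lies in the component $c$, and the other strand lies in $c'$. Twist the crossing by
\begin{equation}\label{eq:twist}
\sum_k(v_{c,k}-v_{c',k})\,\eta_k ,
\end{equation}
where $v_{c,k}=0$ for $k>b(c)$. Doing this at every crossing gives a curved lift of the Rickard complex of $\beta$. By \eqref{eq:eta}, its curvature telescopes to
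\begin{equation}\label{eq:bundled}
\sum_{c,k}\tfrac1k\big(p_k(X_c)-p_k(X_c')\big)v_{c,k},
\end{equation}
where $X_c$ and $X_c'$ are the unions of the left and right boundary alphabets in $c$.

Hochschild homology kills \eqref{eq:bundled}. The coefficient $\Xi_{c,k}$ of $v_{c,k}$ in the twist is the signed sum of the homotopies met along $c$, that is, the monodromy. The resulting complex, suitably shifted, is $\mathcal YC_{\mathrm{KR}}(\beta)$. By Lemma~\ref{lem:lift}, any other curved lift with curvature \eqref{eq:bundled} gives an equivalent complex.

We use the two facts behind the invariance of the undeformed theory. For singular Soergel bimodules $X$ and $X'$, there is a natural isomorphism
\[
\HH(X\star X')\cong\HH(X'\star X).
\]
There is also a homotopy equivalence
\[
\HH\big((X\boxtimes\one_b)\star(\one\boxtimes C_{b,b}^{\pm1})\big)\simeq\HH(X),
\]
up to a shift that depends only on $b$ and the sign. Its maps and homotopies are natural in $X$, because they come from an equivalence for the partial trace of the crossing \cite[\S4.C, Lemma 4.12]{RT}.

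\begin{proof}[Proof of Theorem~\ref{thm:inv}]
We first move a basepoint. A closure arc does not change the action on Hochschild homology, so it suffices to pass one crossing. Let $p_k$ and $p_k'$ be the actions on its two sides, for $k\le b(c)$. By \eqref{eq:eta}, the rescaled operators $\eta_k$ make the deformed complex a dg module over
\[
\mathcal K=R_{\mathbf L}[p_k']\otimes\Lambda[\eta_k],\qquad d\eta_k=p_k-p_k'.
\]
The map $\pi\colon\mathcal K\to R_{\mathbf L}$ with $p_k'\mapsto p_k$ and $\eta_k\mapsto0$ is a quasi-isomorphism. So every dg $\mathcal K$-module is quasi-isomorphic to one that is pulled back along $\pi$. The two inclusions $R_{\mathbf L}\to\mathcal K$, given by $p$ and by $p'$, are both sections of $\pi$. Hence the two restrictions are quasi-isomorphic, and we may place the basepoints wherever we like.

For a braid relation, place them on the boundary of the braid. The curvature \eqref{eq:bundled} does not change, so (F1) and Lemma~\ref{lem:lift} give an equivalence.

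For conjugation, the natural isomorphism $\HH(X\star X')\cong\HH(X'\star X)$ matches the twists \eqref{eq:twist} and the basepoint actions.

For stabilization, both strands of the new crossing lie in one component, so its twist \eqref{eq:twist} is zero. Place the basepoints on the left boundary of the original braid. By naturality, the undeformed equivalence and its homotopies commute with the remaining twist and with the basepoint actions.

The shifts that arise are those of the undeformed theory, so the normalization of $C_{\mathrm{KR}}$ accounts for them. Markov's theorem completes the proof.
\end{proof}

\section{The curved skein relation}\label{s:skein}

From now on $d=b$ unless stated otherwise. We filter the right-hand side of Theorem~\ref{thm:skein} and identify the subquotients.

\subsection{The filtration}
Set
\[
Z_b:=\q^{-b(b+1)}\td^b\,\Lambda_S(\td\cA\oplus A)[\V],\qquad \delta=1_{\cA}\wedge{}+w_A\wedge{}+\iota_\sigma ,
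\]
where subscripts indicate the summand. By Propositions~\ref{prop:model} and~\ref{prop:contract},
\begin{equation}\label{eq:Z}
Z_b\cong\q^{b(a-b-1)}\td^b\,\VK(U_b)\simeq\q^{b(a-b-1)}\td^b\,\VK(\MCS_{a,b}).
\end{equation}

Up to shift, the part of degree $k$ in $\cA$ is the exterior algebra of $S_k[z]/(Q)$ over $S_k$. Since $Q=BM$, there is a split exact sequence
\[
0\to S_k[z]/(B)\xrightarrow{\ M\ }S_k[z]/(Q)\to S_k[z]/(M)\to0 .
\]
Let $\cF^s\subset Z_b$ be spanned by the products with at least $s$ factors from the submodule. This filtration splits as a filtration of bimodules. Put $Y_b:=\cF^0/\cF^1$.

At a fixed point, let $\e_x$ for $x\in Q$ be the idempotents of $A$, and define $\e_G$ in the same way as $e_B$. The multiples of $M$ are spanned by the $\e_x$ with $x\in B$. Hence $\cF^s$ is spanned by the elements $e_B\e_G$ with $|B\cap G|\ge s$. The differential is
\begin{equation}\label{eq:delta}
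\delta=\sum_{x\in Q\cap Q'}e_x\wedge{}+\sum_{x\in Q}w(x)\,\e_x\wedge{}+\sum_{x\in Q\smallsetminus Q'}\sigma(\e_x)\,\iota_x ,
\end{equation}
where $\iota_x$ deletes $\e_x$. Here $\sigma(\e_x)$ is the residue of $Q'/Q$ at $x$, which vanishes for $x\in Q'$. No term of \eqref{eq:delta} removes an element from $B\cap G$, so $\delta$ preserves the filtration.

\begin{prop}\label{prop:gr}
$\cF^s/\cF^{s+1}\cong\q^{s(b-1)}\td^s\,I^{(s)}(Y_{b-s})$ as curved complexes.
\end{prop}
\begin{proof}
In degree $k$, the left-hand side is
\[
\Lambda^k\cA\otimes_{S_k}\Lambda^s(S_k[z]/(B))\otimes_{S_k}\Lambda(S_k[z]/(M)).
\]
By Lemma~\ref{lem:wedge}, the first two factors together are free of rank one over $S_k[B=NB_0]$, where $|N|=s$. This is also the ring in degree $k-s$ of $I^{(s)}(Y_{b-s})$, with $L=B_0M$ and $L'=B_0M'$. We obtain an isomorphism $\Phi$ from $I^{(s)}(Y_{b-s})$ to $\cF^s/\cF^{s+1}$, up to shifts, which is linear over this ring and satisfies
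\[
(1\wedge\dots\wedge z^{k-s-1})\otimes\omega\ \longmapsto\ (1\wedge\dots\wedge z^{k-1})\otimes(M\wedge Mz\wedge\dots\wedge Mz^{s-1})\wedge\omega .
\]
At a fixed point, and for a given set $N$, equation \eqref{eq:mult} gives
\[
\Phi(e_{B_0}\e_G)=\Res(N,M)\,e_{N\cup B_0}\,\e_N\e_G=\big(\Res(N,L)\,e_N\e_N\big)\,e_{B_0}\e_G .
\]
The sign from reversing $\Res(B_0,N)$ cancels the sign from moving $\e_N$ past $e_{B_0}$.

Thus $\Phi$ is multiplication by an even element that depends only on $N$ and $L$. The terms of \eqref{eq:delta} with $x\in N$ annihilate the image. The terms with $x\in L$ form the differential of $Y_{b-s}$, because $Q'/Q=L'/L$. So $\Phi$ commutes with the differentials.

The element $\Res(N,L)e_N\e_N$ has weight $\q^{2sb}$. Including the shifts in $Z_b$, $Z_{b-s}$ and $I^{(s)}$, the total shift is $\td^s$ times $\q$ to the power
\[
2sb-b(b+1)+(b-s)(b-s+1)+s(b-s)=s(b-1). \qedhere
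\]
\end{proof}

\subsection{The full twist}
Let $Y^0$ be the complex obtained from $Y_b$ by setting $\V=0$. Its \emph{row} $j$ is the part of degree $l=b-j$ in $A$, with differential $1_\cA\wedge-$. The remaining differential $\iota_\sigma$ raises $j$ by one.

By Lemma~\ref{lem:wedge}, a choice of factor $G$ of $M$ of degree $l$ accounts for $\Lambda^l(S_k[z]/(M))$. Equivalently, we may first factor $Q=GH$ with $|H|=j$, and then choose a common factor $B$ of $H$ and $Q'$. At a fixed point, the row differential is $\sum_{x\in H\cap Q'}e_x\wedge-$. Therefore
\begin{equation}\label{eq:row}
\text{row }j\ \cong\ \q^{l(l+1)-b(b+1)}\td^j\,\Lambda_T\big(\td\,T[z]/(H,Q')\big),\qquad T=S[Q=GH].
\end{equation}

\begin{prop}\label{prop:FT}
$Y_b\simeq\VFT_{a,b}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:lift}, it suffices to show that $Y^0\simeq\FT_{a,b}$.

By Proposition~\ref{prop:model}, the exterior algebra in \eqref{eq:row} is $\q^{ab+lj}\,\F^{(l)}\star U_j$. By Proposition~\ref{prop:contract}(b) and (F2), $U_j$ is contractible for $j>a$, and otherwise $U_j\simeq\q^{-b(a-j)}\E^{(a-j)}\star C_{a,b}$. Since
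\[
l(l+1)-b(b+1)+ab+lj-b(a-j)=-j,
\]
row $j$ is contractible for $j>a$, and is otherwise equivalent to $\q^{-j}\td^j\,C^j_{b,a}\star C_{a,b}$. By the perturbation lemma, $Y^0\star C_{a,b}^{-1}$ is equivalent to a complex $X$ with the same terms as $C:=C_{b,a}$. It remains to prove that $X\cong C$.

\emph{The differentials of $X$ are nonzero.} The operator $1_A\wedge-$ is a null-homotopy on $Y^0$ for $\sigma(1)=e_1(Q)-e_1(Q')$, where $e_1$ is the sum of the roots. So $Y^0\simeq X\star C_{a,b}$ is exact at all fixed points with $Q\ne Q'$. By Proposition~\ref{prop:model}, $C_{a,b}$ is exact at a fixed point whose upper alphabets meet, and is one-dimensional if they are disjoint. It follows that $X$ is exact at every fixed point whose upper alphabets meet. Suppose that they meet in exactly $j$ roots, where $1\le j\le\min(a,b)$. Then the last nonzero term of $X$ at this point is $X^j$, so $\delta_X\colon X^{j-1}\to X^j$ is nonzero.

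\emph{There is a comparison map.} For $j\ge1$, Proposition~\ref{prop:contract}(a) shows that
\[
\Hom_S(C,S_j)=\Hom_{S_j}(C\otimes_SS_j,S_j)
\]
is acyclic, where $S$ and $S_j$ now refer to the boundary of $C$. So the surjection $\Hom(C,X)\to\Hom(C,X^0)$ has acyclic kernel. The projection $C\to C^0=X^0$ therefore lifts to a chain map $f\colon C\to X$ with $f^0=\mathrm{id}$.

By Lemma~\ref{lem:scalar}, each $f^j$ is a scalar. The equation $f^j\delta_C=\delta_Xf^{j-1}$ shows inductively that all these scalars are nonzero. Hence $f$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skein}]
Splitting the filtration writes $Z_b$ as a twist of $\bigoplus_s\cF^s/\cF^{s+1}$, and this twist strictly increases $s$. Apply Propositions~\ref{prop:gr} and~\ref{prop:FT} to the summands, and then use the perturbation lemma and \eqref{eq:Z}.
\end{proof}

\begin{exa}
For $a=b=1$ we have $\cA=\one_{1,1}$. The basis elements $\e,1,e$ give the familiar complex
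\[
Y^0=\big(S\to\q^{-2}\td\,S\to\q^{-2}\td^2\,\one_{1,1}\big),
\]
while $e\e$ spans $\cF^1=\td\,\one_{1,1}$.
\end{exa}

\section{The Hopf link ideal}\label{s:hopf}

In this section we prove Theorem~\ref{thm:hopf}. Let $a\ge b$, use the curvature \eqref{eq:curv}, and take $Y:=Y_b$ as our model for $\VFT_{a,b}$. Write $R=\Sym(P|Q)$ for the identity bimodule, so that $E=R[\V]$.

Restricting to the diagonal $P=P'$, $Q=Q'$ turns both $\cA$ and $A$ into $\bar A:=E[z]/(Q)$. It turns $\sigma$ into $0$ and $w$ into $v_R-v_L$. Thus, omitting shifts,
\[
\bar Y:=Y\otimes_SR=\Lambda_E(\bar A\oplus\bar A)/\cF^1,\qquad\text{with differential }(1,w)\wedge- .
\]
The exterior degree in $\bar Y$ is at most $b$. We call the elements of exterior degree $b$ \emph{corners}. At a fixed point they are spanned by the $e_H\e_G$ with $Q=GH$.

\subsection{The splitting map}
We have $\Hom_S(Y^0,R)=\Hom_R(Y^0\otimes_SR,R)$, and $Y^0\otimes_SR$ is the direct sum of its rows. By \eqref{eq:row}, row $j$ is the exterior algebra of the free module $T[z]/(H)$, where now $T=R[Q=GH]$. For $j\ge1$ it is contractible by \eqref{eq:cartan}, and row $0$ is $R$, with no shift. So $\Hom(Y^0,R)\simeq R$.

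By Lemma~\ref{lem:lift}, the closed degree zero maps $Y\to\one_{a,b}$ form a one-dimensional space up to homotopy. We can write down a generator. The map
\[
\bar A\oplus\bar A\to\bar A,\qquad(u,u')\mapsto u'-wu,
\]
kills $(1,w)$. Its extension to exterior algebras kills each $e_x\e_x$, and hence $\cF^1$. Taking the component in $\Lambda^b\bar A\cong E$ defines a closed degree zero map $\Sigma\colon Y\to\bar Y\to E$. At $\V=0$ it is the projection to row $0$, so it is the splitting map.

\begin{lem}\label{lem:M}
The complex $\Hom(\one_{a,b},Y)$ is isomorphic to
\[
\cM:=\Lambda_E(\bar A\oplus\bar A)/\cF^1,\qquad\text{with differential }(P,w)\wedge- .
\]
Under this isomorphism, $\Sigma$ vanishes in exterior degrees below $b$. On corners it is $\Lambda^b$ of the map $(u,u')\mapsto Pu'-wu$.
\end{lem}
\begin{proof}
We have
\[
S_k=\Sym(B)\otimes\big(\Sym(P|M)\otimes_{\Sym(PM)}\Sym(P'|M')\big),
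\]
and $\Hom_S(R,S_k)$ is the annihilator of the ideal defined by $P=P'$, $M=M'$. The extension $\Sym(PM)\subset\Sym(P|M)$ is Frobenius. So this annihilator is free of rank one over $\Sym(P|M|B)$, generated by the Casimir element, whose restriction to the diagonal is $\pm\Res(M,P)$.

Restriction therefore embeds $\Hom(\one_{a,b},Y)$ in $\bar Y$, with image the multiples of $\Res(M,P)$. Divide by this factor. Since $e_x\wedge-$ removes $x$ from $M$, it acquires the coefficient $P(x)$, while $\e_x\wedge-$ does not change $M$. On a corner $e_H\e_G$ we have $M=G$, so $\Sigma$ acquires the factor $\prod_{x\in G}P(x)$.
\end{proof}

\subsection{Two presentations of one module}
Recall that the Fitting ideal $\Fitt_0$ of a finitely generated module is generated by the maximal minors of a presentation, and that it does not depend on the presentation \cite[\S20.2]{Eis}.

\begin{prop}\label{prop:fitt}
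The image of $H(\cM)\to E$ and the ideal $I_{a,b}$ are both equal to
\[
\Fitt_0\big(E[z]/(P,Q,w)\big).
\]
\end{prop}
\begin{proof}
Corners are cycles, since they have top degree, and $\Sigma$ vanishes in the other degrees. By Lemma~\ref{lem:M}, the image is thus generated by the maximal minors of $(-w,P)\colon\bar A\oplus\bar A\to\bar A$. The cokernel of this map is $E[z]/(P,Q,w)$.

Next, consider the $E$-algebra map
\[
\mathrm{ev}\colon E[x,y]\to E[z]/(P)\times E[z]/(Q),\qquad x\mapsto(z,z),\quad y\mapsto(v_L,v_R).
\]
Its target is free of rank $a+b$. Evaluation at the roots of $P$ and $Q$ has a block Vandermonde matrix. So the minor of $\mathrm{ev}$ on monomials $m_1,\dots,m_{a+b}$ is
\[
\pm\frac{\det\big(m_i(x_j,y_j)\big)}{\Delta(P)\Delta(Q)}.
\]
The numerators are the Haiman determinants, which span the antisymmetric polynomials. Hence $I_{a,b}=\Fitt_0(\operatorname{coker}\mathrm{ev})$.

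Both components of $\mathrm{ev}$ are surjective. The kernel of the first is the ideal $(P(x),\,y-v_L(x))$, and its image under the second is the ideal $(P,w)$. Therefore $\operatorname{coker}\mathrm{ev}\cong E[z]/(P,Q,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Only injectivity remains. The rows of index at most $j$ form a subcomplex $\cM_{\le j}$ of $\cM$. By \eqref{eq:row}, the quotient $\cM_{\le j}/\cM_{\le j-1}$ is the Koszul complex over $\Sym(P|G|H)[\V]$ of the $j$ coefficients of $P\bmod H$.

Since $j\le a$, division with remainder $P=HP_1+(P\bmod H)$ is a polynomial change of coordinates. So these coefficients form a regular sequence. The homology of the row is therefore concentrated at its corner, where it is the domain
\[
E_j:=\Sym(P_1|G|H)[\V].
\]
Corners are cycles in $\cM$. By induction on $j$, every class in $H(\cM_{\le j})$ is thus represented by a sum $g_0+\dots+g_j$, with $g_i$ a corner in row $i$. If $g_j$ vanishes in $E_j$, the class comes from $\cM_{\le j-1}$. So every nonzero class in $H(\cM)$ has such a representative with $g_j\ne0$ in $E_j$.

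By Lemma~\ref{lem:M} and \eqref{eq:mult}, the image of this class in $E$ is
\[
\sum_{i\le j}\ \sum_{\substack{Q=G'H'\\|H'|=i}}\pm\,g_i(G',H')\,\frac{\Res(H',w)\Res(G',P)}{\Res(G',H')}.
\]
Specialize along $E\to E_j$, so that $P=HP_1$ and $Q=GH$. The roots of $Q$ stay distinct, so the formula remains valid. Now $\Res(G',P)=0$ unless $H\subset H'$, which leaves only the term with $H'=H$. That term is
\[
\pm\,g_j\,\Res(H,w)\,\Res(G,P_1),
\]
a product of nonzero elements of the domain $E_j$. Hence the image of the class is nonzero.
\end{proof}

\begin{thebibliography}{HRW2}

\bibitem[BS]{BS} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in Khovanov homology}, Duke Math. J. 164 (2015).

\bibitem[BH]{BH} A.~Beliakova and K.~Habiro, \emph{A categorification of the ribbon element in quantum $\mathfrak{sl}(2)$}, arXiv:1304.4750.

\bibitem[Cau]{Cau} S.~Cautis, \emph{Clasp technology to knot homology via the affine Grassmannian}, Math. Ann. 363 (2015).

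\bibitem[CK]{CK} S.~Cautis and J.~Kamnitzer, \emph{Braiding via geometric Lie algebra actions}, Compos. Math. 148 (2012).

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Gat]{Gat} L.~Gatto, \emph{Schubert calculus via Hasse--Schmidt derivations}, arXiv:math/0504293.

\bibitem[GH]{GH} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022).

\bibitem[Hai]{Hai} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem[HRW1]{HRW1} M.~Hogancamp, D.~E.~V.~Rose and P.~Wedrich, \emph{A skein relation for singular Soergel bimodules}, arXiv:2107.08117.

\bibitem[HRW2]{HRW2} M.~Hogancamp, D.~E.~V.~Rose and P.~Wedrich, \emph{Link splitting deformation of colored Khovanov--Rozansky homology}, arXiv:2107.09590.

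\bibitem[KLMS]{KLMS} M.~Khovanov, A.~Lauda, M.~Mackaay and M.~Sto\v{s}i\'c, \emph{Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$}, Mem. Amer. Math. Soc. 219 (2012).

\bibitem[LT]{LT} D.~Laksov and A.~Thorup, \emph{A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. 56 (2007).

\bibitem[Mar]{Mar} M.~Markl, \emph{Ideal perturbation lemma}, Comm. Algebra 29 (2001).

\bibitem[RT]{RT} D.~E.~V.~Rose and D.~Tubbenhauer, \emph{HOMFLYPT homology for links in handlebodies via type A Soergel bimodules}, arXiv:1908.06878.

\bibitem[Wan]{Wan} J.~Wang, \emph{The minimal Rickard complexes of braids on two strands}, arXiv:2510.13764.

\bibitem[WW]{WW} B.~Webster and G.~Williamson, \emph{A geometric construction of colored HOMFLYPT homology}, Geom. Topol. 21 (2017).

\end{thebibliography}

\end{document}
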